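# An Exact Trainability Criterion for Mixed IQP-QCBMs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixtures of instantaneous quantum polynomial-time (IQP) Born machines can be trained classically with the maximum mean discrepancy (MMD). Their known guarantees against barren plateaus cover a low-body kernel and small patches around three initializations, two of which require nearly factorizable data. We prove a necessary and sufficient criterion instead. It holds for every target, interaction graph, kernel bandwidth and patch of at least inverse-polynomial radius. The loss has inverse-polynomial variance if and only if a weighted mean squared MMD between the branches and the uniform distribution is inverse-polynomial. For the low-body kernel, the global and cluster initializations therefore need no assumption on the data, and their critical radius is $\Theta(\sqrt{\log n/d})$ on graphs of minimum degree $d\gtrsim\log n$. For narrow kernels, cluster initialization can avoid a plateau that affects both other schemes. Finally, a descent path that beats the loss of the uniform distribution by an inverse-polynomial margin never meets a barren plateau afterwards.

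## I. Introduction

Quantum circuit Born machines (QCBMs) built from IQP circuits have classically estimable MMD losses [1,2], although sampling from them is believed to be hard [3]. Weighted mixtures of such circuits, whose components are called *branches*, enlarge the model class [4–6]. Training still needs a loss that varies by a resolvable amount, so it matters where the landscape has barren plateaus [7].

For a single circuit, Rudolph *et al.* [8] related concentration to the kernel bandwidth. Lerch *et al.* [9], building on Ref. [10], showed that a large curvature at one point gives a large loss variance on a small patch around it. Shen *et al.* [11] treated full-angle initialization, with a gradient lower bound averaged over targets. De Luca *et al.* [12] treated Gaussian initialization, assuming that the terms of the mean Hessian do not cancel. Herbst *et al.* [13] showed that anticoncentrated output distributions lead to concentrated losses.

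Lee and Kim [5] carried the curvature method over to mixtures. With a low-body kernel and polynomially many branches, they proved local trainability at a data-agnostic point. They also proved it at their global and cluster initializations, under two assumptions. The first requires, among other things, that all covariances between bits within a data group be $O(1/n)$. The second requires an unsaturated bit in a group of weight $\omega(1/n)$. These results do not bound individual gradient variances from below, and they do not apply to the points reached during training.

The assumptions are needed because curvature contains a target-dependent term of either sign. We use instead the highest Fourier harmonics of the loss in the one-body angles. These come only from the interaction of a branch with itself, so no target can cancel them. Our main technical result is that they cannot cancel one another either, unless the branch is close to uniform in MMD.

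Section II fixes the model, and Sec. III states the resulting criterion. Section IV applies it to the initializations of Ref. [5], and Sec. V to the rest of the landscape. Sections VI and VII discuss its scope. The appendices contain the proofs. The work is entirely analytical.

## II. Mixed IQP-QCBM

### A. Model and MMD loss

Fix a graph on $n\ge2$ qubits, with degrees $d_j$ between $d_{\min}$ and $d_{\max}$. A branch measures $\exp(i\sum_G\theta_GX_G)|0^n\rangle$ in the computational basis, where $G$ runs over the $m_0$ vertices and edges. Its correlators $z_A$ are the expectations of $Z_A=\prod_{j\in A}Z_j$.

The standard estimator [1,2] reads $z_A=\langle\cos\sum_{j\in A}\tau_j(2\theta_j+\phi_j^A)\rangle$, where $\tau\in\{\pm1\}^n$ is uniform and $\phi_j^A$ is defined below. Averaging over the spins in $A$ gives

$$
z_A(\theta)=\Big\langle\prod_{j\in A}\cos(2\theta_j+\phi_j^A)\Big\rangle,\qquad \phi_j^A=2\sum_{k\notin A}\theta_{jk}\tau_k , \tag{1}
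$$

with $\theta_{jk}=0$ off the graph. As a function of one angle, $z_A$ is constant if $|G\cap A|$ is even. Otherwise it has the form $a\cos(2\theta_G+\varphi)$.

The mixed model has $L$ branches with angles $\Theta=(\theta^{(\ell)})_\ell$ and fixed weights $\pi_\ell\ge0$ summing to one. For a target with correlators $t_A$, the squared MMD under the Gaussian kernel of bandwidth $\sigma$ is [8]

$$
\mathcal L(\Theta)=\Big\|\sum_\ell\pi_\ell z(\theta^{(\ell)})-t\Big\|_w^2,\qquad \|v\|_w^2=\sum_{A\ne\emptyset}w_Av_A^2 . \tag{2}
$$

Here $w_A=p^{|A|}(1-p)^{n-|A|}$ and $p=(1-e^{-1/(2\sigma^2)})/2$. We write $\bar m=np$, $\kappa=(1-p)^{n-1}$ and $w_1=p\kappa$. The kernel is *low-body* if $\bar m=\Theta(1)$.

For $L=2^a$, the *compiled angles* of the equivalent ancilla circuit [4,5] are defined by $\theta_G^{(\ell)}=\sum_{R\subseteq[a]}(-1)^{R\cdot\ell}\tilde\theta_{G,R}$. Those with $R\neq\emptyset$ separate the branches.

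### B. Initializations and patches

A *product center* is a point at which all two-body angles vanish. We write $t_j^{(\ell)}=\cos2\theta_j^{(\ell)}$ for its one-body correlators. The three schemes of Ref. [5] are product centers:

- the *data-agnostic* scheme sets $t_j^{(\ell)}=0$;
- the *global* scheme uses the one-body moments of the whole training set;
- the *cluster* scheme uses those of one data group per branch.

The *patch* of radius $r\in(0,\pi/2]$ around a center $\Theta^\star$ adds independent uniform noise from $[-r,r]$ to every branch angle. The symbols $\mathbb E$ and $\operatorname{Var}$ refer to this noise, and $\varrho=2r/\pi$. As in Refs. [5,9], a family of patches is *trainable* if $\operatorname{Var}\mathcal L\ge1/\mathrm{poly}(n)$.

### C. Branch contrast

The *contrast* of a branch is its squared MMD from the uniform distribution. Its weighted patch average is $\Gamma$:

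$$
\mathcal C(\theta)=\|z(\theta)\|_w^2,\qquad \Gamma=\sum_\ell\pi_\ell^2\,\mathbb E\,\mathcal C(\theta^{(\ell)}). \tag{3}
$$

We have $\mathcal C\le\min(1,\bar m)$. The quantity $\Gamma$ does not involve the target, and Eq. (1) gives a classical Monte Carlo estimate of it.

## III. The trainability criterion

**Theorem 1 (Exact criterion).** *The following hold for every graph, target, bandwidth, number of branches, choice of weights, center and radius.*

*(a) $\operatorname{Var}\mathcal L\le16\Gamma$, and every branch angle satisfies $\mathbb E(\partial_{\theta_G^{(\ell)}}\mathcal L)^2\le512\,\Gamma/r^2$.*

*(b) For every $K\ge1$ there are $b$ and $n_0$, depending only on $K$, such that $n\ge n_0$ and $\Gamma\ge n^{-K}$ imply*

$$
\operatorname{Var}\mathcal L\ge(r/n)^b,\qquad \max_{j,\ell}\operatorname{Var}\big[\partial_{\theta_j^{(\ell)}}\mathcal L\big]\ge(r/n)^b .
$$

*Hence, for $r\ge1/\mathrm{poly}(n)$, a patch is trainable if and only if $\Gamma\ge1/\mathrm{poly}(n)$. This holds if and only if some gradient component has inverse-polynomial variance.*

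*Proof sketch.* Part (a) compares the loss with the loss obtained by deleting one branch. For part (b), take a set $S$ of one-body angles in one branch. The coefficient of $\exp(4i\sum_{j\in S}\pm\theta_j)$ in $\mathcal L$ comes only from $\pi_\ell^2\mathcal C$, and it bounds the variance from below.

It remains to find a large coefficient with $|S|$ bounded. When $\bar m=O(\log n)$, a randomized measurement expresses these coefficients as moments under a strictly positive weight, which limits cancellation. For larger $\bar m$, a Bloch-ball inequality shows that $|S|=1$ suffices. Appendices A and B give the proof.

## IV. Locally trainable initializations

### A. Guarantees without assumptions on the data

At product centers the bounds can be made explicit for every parameter.

**Theorem 2 (Product centers).** *Let $r^2d_{\max}\le3\kappa/8$. For every target, all weights and every product center,*

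$$
\operatorname{Var}\mathcal L\ge\frac{n\,w_1^2\varrho^8}{64}\sum_\ell\pi_\ell^4 . \tag{4}
$$

*For every branch $\ell$, vertex $j$ and edge $jk$,*

$$
\operatorname{Var}\big[\partial_{\theta_j^{(\ell)}}\mathcal L\big]\ge\frac{\pi_\ell^4w_1^2\varrho^8}{4},\qquad
\operatorname{Var}\big[\partial_{\theta_{jk}^{(\ell)}}\mathcal L\big]\ge\frac{\pi_\ell^4w_1^2\varrho^{16}}{64}. \tag{5}
$$

*For $L=2^a$, the bounds (5) also hold for the derivatives in every compiled angle $\tilde\theta_{j,R}$ and $\tilde\theta_{jk,R}$, with any choice of $\ell$ on the right.*

*Proof sketch.* The subset $A=\{j\}$ contributes positively to the top harmonic in $\theta_j$. The negative contributions are at most proportional to $\sum_k\theta_{jk}^2$. See Appendix C.

For a low-body kernel, $\kappa=\Theta(1)$ and $w_1=\Theta(1/n)$. Also $\sum_\ell\pi_\ell^4\ge L^{-3}$. Theorem 2 therefore gives the trainability conclusions of Theorems 1 and 2 of Ref. [5] without either assumption.

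It also improves the scales. On the complete graph, Corollary 1 of Ref. [5] certifies a radius $O((nL)^{-3/2})$ at the data-agnostic center, where its variance bound is of order at most $n^{-8}L^{-10}$. Equation (4) certifies a radius $\Theta(n^{-1/2})$, independent of $L$, with variance $\Omega(n^{-5}L^{-3})$ at all three centers.

The power $r^8$ in Eq. (4) is optimal. For the target concentrated on $0^n$, the global center is $\Theta^\star=0$, and $\mathcal L=O(r^4)$ at fixed $n$. The Hessian vanishes there, so no curvature argument applies.

### B. The critical radius

**Corollary 1 (Critical radius).** *At every product center,*

$$
\frac{w_1r^2}{8}\,e^{-3r^2d_{\min}}\le\frac{\Gamma}{\sum_\ell\pi_\ell^2}\le\bar m\,e^{-r^2d_{\min}/16}, \tag{6}
$$

*and the upper bound holds at every center. For a low-body kernel, any target and $r\ge1/\mathrm{poly}(n)$, a patch around a product center is thus trainable if and only if*

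$$
\sum_\ell\pi_\ell^2\ge1/\mathrm{poly}(n)\quad\text{and}\quad r^2d_{\min}=O(\log n).
$$

For uniform weights, polynomially many branches are therefore necessary. The case $r=\pi/2$ is full-angle initialization, which for such models is trainable exactly when $d_{\min}=O(\log n)$. This needs neither the large target correlator assumed in Ref. [9] nor the average over targets used in Ref. [11].

### C. Narrow kernels

With a low-body kernel, the criterion does not distinguish the three schemes. With a narrow kernel, it does. Define

$$
V_\ell=\sum_j\big[1-(t_j^{(\ell)})^2\big].
$$

For a data-dependent center, this is twice the mean Hamming distance between two independent samples of the group assigned to branch $\ell$.

**Corollary 2 (Narrow kernels).** *Let $\bar m=\omega(\log n)$ and $1/\mathrm{poly}(n)\le r\le m_0^{-1/2}$. A patch around a product center is trainable if and only if some branch has $\pi_\ell\ge1/\mathrm{poly}(n)$ and $pV_\ell=O(\log n)$.*

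The data-agnostic center has $V_\ell=n$, so it always fails in this regime.

For an example separating the other two schemes, take a constant bandwidth and two equally weighted groups. They are obtained from a string and its complement by flipping each bit with probability $O(\log n/n)$. The global center has $V_\ell=n$, and its variance is exponentially small by Eq. (C2). The cluster center has $V_\ell=O(\log n)$ and is trainable.

## V. From initialization to training

Let $\mathcal L_{\rm unif}=\|t\|_w^2$ be the loss of the uniform distribution. The next statement allows arbitrary two-body angles.

**Corollary 3 (Location of plateaus).** *Let $L\le\mathrm{poly}(n)$, and let $\Theta^\star$ be any point with*

$$
|\mathcal L(\Theta^\star)-\mathcal L_{\rm unif}|\ge1/\mathrm{poly}(n).
$$

*Every patch around $\Theta^\star$ with $1/\mathrm{poly}(n)\le r\le\pi/4$ and $r^2m_0=O(\log n)$ is trainable. For a low-body kernel, $r^2d_{\max}=O(\log n)$ suffices in place of the last condition.*

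*Proof sketch.* A loss different from $\mathcal L_{\rm unif}$ forces some branch to have contrast. Noise of the stated size preserves an inverse-polynomial part of it. See Appendix C.

At these radii, every barren plateau thus lies at the height $\mathcal L_{\rm unif}$, up to a negligible error. Suppose that an optimizer never increases the loss and once reaches $\mathcal L_{\rm unif}-1/\mathrm{poly}(n)$. Then every later iterate is the center of a trainable patch, with one polynomial bound for the whole path. For a low-body kernel on a regular graph, the radius in Corollary 3 is optimal by Eq. (6).

## VI. Discussion

The equivalence between $\operatorname{Var}\mathcal L$ and $\Gamma$ uses little of the IQP structure. Its proof needs independent branches, each ending in independently perturbed single-qubit $X$ rotations. The preceding state can be arbitrary, including mixed. The equivalence therefore covers ancilla-free IQP circuits, higher-body generators and other Born machines with such a final layer. Part (a) is close in spirit to Ref. [13]. The converse, for each fixed target and each center, is the main contribution.

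The criterion also shows the limits of variance as a measure of trainability. Since it does not involve the target, it cannot certify that training finds a good model. We prove neither convergence nor the absence of poor local minima.

Likewise, Eq. (5) shows that the branch-separating gradients, bounded from above in Ref. [5], are resolvable on the patch. It does not show that they point toward the modes of the data. Finally, Theorem 1 distinguishes polynomial from superpolynomial decay, and we have not optimized its exponent $b$.

## VII. Conclusion

A patch of a mixed IQP-QCBM is trainable exactly when a branch of non-negligible weight has non-negligible mean contrast. This removes the data assumptions from the earlier guarantees, determines their critical radius and extends the analysis to all bandwidths. It also excludes barren plateaus once a descent method has improved appreciably on the uniform distribution.

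## References

1. M. Van den Nest, Quantum Inf. Comput. **11**, 784 (2011).
2. E. Recio-Armengol, S. Ahmed and J. Bowles, arXiv:2503.02934.
3. M. J. Bremner, R. Jozsa and D. J. Shepherd, Proc. R. Soc. A **467**, 459 (2011).
4. J. Slim, S. Monaco, F. Rehm, D. Krücker and K. Borras, arXiv:2605.27735.
5. Y. Lee and H. Kim, *Trainability and Mode Separation of Mixed IQP-QCBMs*, arXiv:2607.27883.
6. E. Tolotti, O. Balló-Gimbernat, L. Domingo, E. Blanzieri and F. Vilariño, arXiv:2612.17060.
7. J. R. McClean *et al.*, Nat. Commun. **9**, 4812 (2018).
8. M. S. Rudolph *et al.*, npj Quantum Inf. **10**, 116 (2024).
9. S. Lerch *et al.*, arXiv:2603.14576.
10. H. Mhiri *et al.*, arXiv:2502.07889.
11. K. Shen, S. Pielawa, V. Dunjko and H. Wang, arXiv:2602.11042.
12. G. De Luca, V. Sharma and A. Shrivastava, arXiv:2606.10179.
13. S. Herbst, I. Brandić and A. Pérez-Salinas, arXiv:2512.24801.
14. M. Schuld, R. Sweke and J. J. Meyer, Phys. Rev. A **103**, 032430 (2021).
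15. H.-Y. Huang, R. Kueng and J. Preskill, Nat. Phys. **16**, 1050 (2020).
16. P. Gopalan and A. Yehudayoff, *Concentration for limited independence via inequalities for the elementary symmetric polynomials*, Theory of Computing **16** (2020).
17. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Theorem 3.1.

## Appendix A: Highest harmonics of the loss

### 1. From a harmonic to a variance

Viewing circuit outputs as trigonometric polynomials is standard [14]. We need the following elementary inequality of Remez type.

**Lemma 1.** *Let $f(\vartheta)=\sum_{a\in\{-2,\dots,2\}^s}c_ae^{2ia\cdot\vartheta}$. Let the $\vartheta_j$ be independent and uniform on intervals of half-width $r\le\pi/2$. For every $\epsilon\in\{\pm1\}^s$,*

$$
\mathbb E|f|\ge\varrho^{4s}|c_{2\epsilon}|,\qquad \operatorname{Var}f\ge\varrho^{8s}|c_{2\epsilon}|^2 .
$$

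*Proof.* Take $s=1$ and $\epsilon=1$; the other sign follows by conjugation. With $\omega=e^{2i\vartheta}$, the function $\omega^2f$ is a quartic polynomial with leading coefficient $c_2$. Choose nodes $\vartheta_\nu=\vartheta_0+\nu\varrho\pi/5$ for $\nu=0,\dots,4$. Lagrange interpolation gives

$$
c_2=\sum_\nu\frac{\omega_\nu^2f(\vartheta_\nu)}{\prod_{\nu'\ne\nu}(\omega_\nu-\omega_{\nu'})}.
$$

By concavity of the sine, each denominator has modulus at least

$$
\varrho^4\prod_{\nu'\ne\nu}2\sin(|\nu-\nu'|\pi/5)=5\varrho^4 .
$$

Averaging $\vartheta_0$ over the first fifth of the interval gives $|c_2|\le\varrho^{-4}\mathbb E|f|$. For general $s$, apply this one variable at a time. For the variance, apply it to $f-\mathbb Ef$ and use Cauchy–Schwarz. ∎

### 2. A classical representation

Fix one branch and its two-body angles, and consider its state before the one-body rotations. As in classical shadows [15], measure each qubit independently in the $Z$ or $Y$ basis with equal probability. Let $\zeta_j$ be the outcome $\pm1$ in the first case, and $i$ times the outcome in the second. The law of $\zeta$ does not depend on the one-body angles. Averages over $\zeta$ and its independent copies are written $\langle\cdot\rangle$.

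Put $x_j=2\operatorname{Re}(e^{2i\theta_j}\zeta_j)$. Since $e^{-i\theta X}Ze^{i\theta X}=Z\cos2\theta-Y\sin2\theta$,

$$
z_A=\Big\langle\prod_{j\in A}x_j\Big\rangle=\sum_{\epsilon\in\{\pm1\}^A}h(A,\epsilon)e^{2i\epsilon\cdot\theta},\qquad h(A,\epsilon)=\Big\langle\prod_{j\in A}\zeta_j^{\epsilon_j}\Big\rangle. \tag{A1}
$$

With an independent copy $\zeta'$, define

$$
\xi_j=\zeta_j\zeta_j',\qquad W_j=1-p+px_jx_j',\qquad W=\prod_jW_j .
$$

Then $\mathcal C=\langle W\rangle-w_\emptyset$. For $S\ne\emptyset$, regard $\mathcal C$ as a function of $(\theta_j)_{j\in S}$. Its coefficient of $e^{4i\epsilon\cdot\theta}$ is $p^{|S|}N(S,\epsilon)$, where

$$
\begin{aligned}
N(S,\epsilon)&=\Big\langle\prod_{j\in S}\xi_j^{\epsilon_j}\prod_{j\notin S}W_j\Big\rangle\\
&=\sum_{A\supseteq S}p^{|A|-|S|}(1-p)^{n-|A|}\Big\langle\prod_{j\in S}\zeta_j^{\epsilon_j}\prod_{j\in A\setminus S}x_j\Big\rangle^2 .
\end{aligned}\tag{A2}
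$$

The loss equals $\pi_\ell^2\mathcal C(\theta^{(\ell)})$ plus a term affine in $z(\theta^{(\ell)})$. The affine term has no frequency $\pm4$. Conditioning on all other angles and applying Lemma 1 gives

$$
\operatorname{Var}\mathcal L\ge\pi_\ell^4(\varrho^4p)^{2|S|}\,\mathbb E|N(S,\epsilon)|^2 . \tag{A3}
$$

Differentiating in $\theta_j^{(\ell)}$ with $j\in S$ multiplies the coefficient by $\pm4i$. That derivative therefore obeys the same bound with an extra factor $16$.

## Appendix B: Proof of Theorem 1

We use three elementary bounds on $\operatorname{sinc}x=\sin x/x$:

$$
1-|\operatorname{sinc}4r|\ge\frac{r^2}{4},\qquad \frac{1+\operatorname{sinc}4r}{2}\ge e^{-3r^2},\qquad \operatorname{sinc}2r\ge e^{-r^2}. \tag{B1}
$$

The first two hold for $r\le\pi/2$ and the third for $r\le\pi/4$. They follow from $1-x^2/6\le\operatorname{sinc}x\le1-x^2/\pi^2$ on $[0,\pi]$ and $|\operatorname{sinc}x|\le1/\pi$ beyond. The first implies $\mathbb E\cos^2(2\theta_G+\varphi)\ge r^2/8$ for every $\varphi$.

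### 1. Upper bounds

Let $\mathcal L_\ell$ be Eq. (2) with the term of branch $\ell$ deleted. Since all correlators lie in $[-1,1]$, Cauchy–Schwarz gives

$$
|\mathcal L-\mathcal L_\ell|\le4\pi_\ell\,\mathcal C(\theta^{(\ell)})^{1/2}.
$$

The Efron–Stein inequality [17] states that $\operatorname{Var}\mathcal L\le\sum_\ell\mathbb E(\mathcal L-\mathcal L_\ell)^2$ when the blocks are independent and $\mathcal L_\ell$ does not depend on block $\ell$. Hence $\operatorname{Var}\mathcal L\le16\Gamma$.

Similarly, $(\partial_{\theta_G^{(\ell)}}\mathcal L)^2\le16\pi_\ell^2\|\partial_{\theta_G}z\|_w^2$. If $z_A=a\cos(2\theta_G+\varphi)$, then $(\partial_{\theta_G}z_A)^2\le4a^2$, while the average of $z_A^2$ over $\theta_G$ is at least $a^2r^2/8$. Thus $\mathbb E\|\partial_{\theta_G}z\|_w^2\le32\,\mathbb E\mathcal C/r^2$, which proves part (a).

### 2. Symmetric polynomials

Let $e_s$ be the elementary symmetric polynomial of degree $s$, and write $\bar y=n^{-1}\sum_jy_j$. Estimates of the following kind are familiar from the theory of limited independence [16]. We prove the form that we need. Constants $C_q$ depend only on $q$ and may change between occurrences.

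**Lemma 2.** *Let $2\le q\le n$ be even.*

*(i) For $y\in[-8,8]^n$,*

$$
\big|q!\,n^{-q}e_q(y)-\bar y^q\big|\le\tfrac12\bar y^q+C_qn^{-q/2}.
$$

*(ii) For a random vector $u\in[-2,2]^n$ and $B\ge1$,*

$$
\sum_{s>q}B^sn^{-s}|\langle e_s(u)\rangle|\le C_qe^{8B}\big(n^{-q}|\langle e_q(u)\rangle|+n^{-q/2}\big).
$$

*Proof.* (i) The Newton–Girard formula writes $q!\,e_q(y)$ as a signed sum over permutations of $q$ elements. A cycle of length $c$ contributes the factor $\sum_jy_j^c$. The identity permutation gives $(n\bar y)^q$.

A permutation with $f<q$ fixed points has at most $(q-f)/2$ other cycles. After division by $n^q$, its term has modulus at most $|\bar y|^f(8n^{-1/2})^{q-f}$. Young's inequality bounds the sum of these terms as claimed.

(ii) For complex $\lambda$ we have $|1+\lambda u_j|^2\le\exp(2u_j\operatorname{Re}\lambda+|\lambda|^2u_j^2)$. Hence

$$
\Big|\sum_se_s(u)\lambda^s\Big|\le\exp\big(n|\lambda||\bar u|+2n|\lambda|^2\big).
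$$

For $q<s\le n$, put $g=|\bar u|+2\sqrt{s/n}\le4$. On the circle $|\lambda|=s/(ng)$ the exponent is at most $s$. Cauchy's estimate gives

$$
n^{-s}|e_s(u)|\le(eg/s)^s\le(4e/s)^s\,s^{q/2}\big(\bar u^q+n^{-q/2}\big),
$$

where we used $g^s\le4^{s-q}g^q$ and $g^q\le4^qs^{q/2}(\bar u^q+n^{-q/2})$. Now $(4eB/s)^s\le2^{-s}e^{8B}$. Sum over $s$, take the average, and bound $\langle\bar u^q\rangle$ by part (i). ∎

### 3. The harmonics control the contrast

Fix a positive multiple $q\le n$ of $4$, and define

$$
\mu^2=\sum_{s=1}^qn^{-s}\sum_{|S|=s}\sum_\epsilon|N(S,\epsilon)|^2 .
$$

The next two lemmas hold at every value of the angles.

**Lemma 3 (Wide kernels).** *If $p\le1/10$, then $\mathcal C\le C_qe^{46\bar m}(\mu+n^{-q/4})$.*

*Proof.* Write $X\lesssim Y$ for $X\le C_q(1+\bar m)^{C_q}Y$. Put $B=1+4\bar m$ and

$$
a_s=n^{-s}\sum_{|S|=s,\,\epsilon}|h(S,\epsilon)|^2=n^{-s}\langle e_s(u)\rangle,\qquad u_j=2\operatorname{Re}(\zeta_j\bar\zeta_j').
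$$

Let $T_s=\sum_{s'\ge s}B^{s'}a_{s'}$. By Eq. (A1) and Cauchy–Schwarz,

$$
\mathcal C\le\sum_{s\ge1}(2\bar m)^sa_s\le T_1 .
$$

*Step 1 (order $q$).* Since $|x_j|\le2$, we have $1-5p\le W_j\le1+3p$. Therefore

$$
e^{-10\bar m}\le W\le e^{3\bar m}.
$$

Take an independent copy $(\tilde\xi,\tilde W_j,\tilde W)$ of $(\xi,W_j,W)$, and set

$$
v_j=2\operatorname{Re}(\xi_j\tilde\xi_j^{-1}),\qquad y_j=\frac{v_j}{W_j\tilde W_j}.
$$

Then $|y_j|\le8$ and $|y_j-v_j|\le60p$. Using $h(S,\epsilon)^2=\langle\prod_{j\in S}\xi_j^{\epsilon_j}\rangle$ and Eq. (A2), and summing over the signs, we obtain

$$
\sum_{|S|=q,\,\epsilon}|h(S,\epsilon)|^4=\langle e_q(v)\rangle,\qquad
\sum_{|S|=q,\,\epsilon}|N(S,\epsilon)|^2=\langle W\tilde We_q(y)\rangle .
$$

Lemma 2(i) and $|\bar v-\bar y|\le60\bar m/n$ give

$$
n^{-q}\langle e_q(v)\rangle\lesssim\langle\bar y^q\rangle+n^{-q/2}.
$$

Because $\bar y^q\ge0$, we may insert the positive weight and apply Lemma 2(i) again:

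$$
\langle\bar y^q\rangle\le e^{20\bar m}\langle W\tilde W\bar y^q\rangle\lesssim e^{26\bar m}(\mu^2+n^{-q/2}).
$$

There are at most $2^qn^q/q!$ pairs $(S,\epsilon)$. Cauchy–Schwarz therefore yields

$$
a_q\lesssim e^{13\bar m}(\mu+n^{-q/4}).
$$

*Step 2 (orders above $q$).* Lemma 2(ii) and Step 1 give

$$
T_{q+1}\lesssim e^{32\bar m}(a_q+n^{-q/2})\lesssim e^{45\bar m}(\mu+n^{-q/4}).
$$

*Step 3 (orders up to $q$).* Isolate the term $A=S$ in Eq. (A2), and divide by $(1-p)^{n-|S|}\ge e^{-2\bar m}$. In the other terms, expand each $x_j$ and use Cauchy–Schwarz together with $2p/(1-p)\le4p$. This gives

$$
|h(S,\epsilon)|^2\le e^{2\bar m}|N(S,\epsilon)|+\sum_{A\supsetneq S}(4p)^{|A|-|S|}\sum_{\epsilon'}|h(A,\epsilon')|^2,
$$

where $\epsilon'$ runs over the extensions of $\epsilon$ to $A$. Summing over $|S|=s\le q$ and $\epsilon$, we find

$$
a_s\le\sqrt2\,e^{2\bar m}\mu+\sum_{s'>s}\binom{s'}{s}(4\bar m)^{s'-s}a_{s'}\le\sqrt2\,e^{2\bar m}\mu+T_{s+1}.
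$$

Hence $T_s\lesssim e^{2\bar m}\mu+T_{s+1}$. Iterating from $s=q$ down to $s=1$ gives

$$
T_1\lesssim e^{45\bar m}(\mu+n^{-q/4}).
$$

Finally, $(1+\bar m)^{C_q}\le C_q'e^{\bar m}$. ∎

**Lemma 4 (Narrow kernels).** *For every $p\le1/2$, $\mathcal C\le16\mu+9e^{-\bar m/32}$.*

*Proof.* For $j\in A$, let $z_A^{(j)}$ be the expectation of $Y_jZ_{A\setminus j}$ in the final state. Shifting $\theta_j$ by $\delta$ turns $z_A$ into $z_A\cos2\delta-z_A^{(j)}\sin2\delta$. Reading off the coefficient of $e^{4i\delta}$ in $\mathcal C$ gives

$$
4p|N(\{j\},+)|=\Big|\sum_{A\ni j}w_A(z_A+iz_A^{(j)})^2\Big|\ge\sum_{A\ni j}w_A\big[z_A^2-(z_A^{(j)})^2\big]. \tag{B2}
$$

Measure the other qubits in the computational basis. Outcome $\beta$ leaves an unnormalized state of qubit $j$, with trace $P(\beta)$ and with $Z$ and $Y$ components $f(\beta)$ and $g(\beta)$. Positivity gives $f^2+g^2\le P^2$, so

$$
f(\beta)f(\beta')+g(\beta)g(\beta')\le P(\beta)P(\beta').
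$$

Multiply by the nonnegative kernel $(1-2p)^{d_H(\beta,\beta')}$, where $d_H$ is the Hamming distance, and sum over $\beta,\beta'$. In terms of correlators, with $z_\emptyset=1$, the result is

$$
\frac1p\sum_{A\ni j}w_A\big[z_A^2+(z_A^{(j)})^2\big]\le\frac1{1-p}\sum_{A\not\ni j}w_Az_A^2 .
$$

Insert this into Eq. (B2) and sum over $j$:

$$
4\bar m\mu\ge4p\sum_j|N(\{j\},+)|\ge\sum_Aw_Az_A^2\Big[2|A|-\frac{p(n-|A|)}{1-p}\Big].
$$

The bracket is at least $\bar m/4$ when $|A|\ge3\bar m/4$, and it is always at least $-2\bar m$. Under the weights $w_A$, the size $|A|$ is binomial with mean $\bar m$. By Chernoff's bound, the sets with $|A|<3\bar m/4$ have total weight at most $e^{-\bar m/32}$. The right side is therefore at least $\frac{\bar m}{4}\mathcal C-\frac{9\bar m}{4}e^{-\bar m/32}$. ∎

### 4. Lower bounds

Fix $K$, and choose a multiple $q$ of $4$ with $q/4\ge(46\cdot32+1)(K+1)$. If $\bar m\ge32(K+1)\ln n$, use Lemma 4. Otherwise $p\le1/10$ for large $n$, and Lemma 3 applies. In both cases, for $n\ge n_0(K)$ and at all angles,

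$$
\mathcal C\le n^q\mu+\tfrac12n^{-K}. \tag{B3}
$$

Suppose that $\Gamma\ge n^{-K}$. Since the weights sum to one, some branch satisfies $\pi_\ell\,\mathbb E\mathcal C\ge n^{-K}$. Then

$$
\pi_\ell\ge n^{-K},\qquad \mathbb E\mathcal C\ge n^{-K},\qquad p\ge n^{-K-1},
$$

the last because $\mathcal C\le np$.

Equation (B3) gives $\mathbb E\mu^2\ge n^{-2K-2q}/4$. The coefficients in the definition of $\mu^2$ sum to at most $e^2-1<7$. Hence some pair $(S,\epsilon)$ with $1\le|S|\le q$ satisfies

$$
\mathbb E|N(S,\epsilon)|^2\ge n^{-2K-2q}/28 .
$$

Equation (A3) now yields

$$
\operatorname{Var}\mathcal L\ge\tfrac1{28}\,\varrho^{8q}\,n^{-6K-2q(K+2)} .
$$

The same bound holds for $\partial_{\theta_j^{(\ell)}}\mathcal L$ with $j\in S$. For $b$ large in terms of $K$, the right side exceeds $(r/n)^b$. This proves part (b). ∎

## Appendix C: Initializations and training paths

### 1. Proof of Theorem 2

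Fix a branch and a qubit $j$. For $A\ni j$, let $H_A\in[-1,1]$ be the product of the other cosines in Eq. (1). The coefficient of $e^{4i\theta_j}$ in $\mathcal C$ is

$$
M_j=\frac14\sum_{A\ni j}w_A\big\langle e^{i\phi_j^A}H_A\big\rangle^2 .
$$

Put $D_j=4\sum_k\theta_{jk}^2$. For $A=\{j\}$, the squared average equals $\prod_k\cos^22\theta_{jk}\ge1-D_j$. For every other $A$, its real part is at least

$$
-\langle H_A\sin\phi_j^A\rangle^2\ge-\langle(\phi_j^A)^2\rangle\ge-D_j .
$$

Since $\sum_{A\ni j}w_A=p$, we obtain

$$
4\operatorname{Re}M_j\ge w_1-pD_j .
$$

The hypothesis gives $\mathbb ED_j=4d_jr^2/3\le\kappa/2$. Hence $|\mathbb EM_j|\ge w_1/8$.

The conditional mean $\mathbb E[\mathcal L\mid\theta_j^{(\ell)}]$ has top coefficient $\pi_\ell^2\,\mathbb EM_j$. By Lemma 1, its variance is at least $\pi_\ell^4w_1^2\varrho^8/64$. Centered conditional means of distinct independent angles are orthogonal, so summing over $j$ and $\ell$ proves Eq. (4). Differentiation multiplies the coefficient by $4i$, which gives the first bound in Eq. (5).

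For an edge $jk$, consider the coefficient of $e^{4i\theta_j+4i\theta_{jk}}$ in $\mathcal C$. Only sets with $j\in A$ and $k\notin A$ contribute, and the coefficient is

$$
\frac1{16}\sum_{A\ni j,\;A\not\ni k}w_A\big\langle e^{i(\phi_j^A-2\theta_{jk})}H_A\,\big|\,\tau_k=1\big\rangle^2 .
$$

The same estimates bound its real part from below by $(w_1-pD_j)/16$. The mean of this lower bound is at least $w_1/32$. Lemma 1 with two variables gives the second bound in Eq. (5).

Finally,

$$
\partial_{\tilde\theta_{G,R}}\mathcal L=\sum_{\ell'}(-1)^{R\cdot\ell'}\partial_{\theta_G^{(\ell')}}\mathcal L .
$$

The terms with $\ell'\ne\ell$ are affine in $z(\theta^{(\ell)})$. They do not change the top coefficients in branch $\ell$, so the same bounds hold. ∎

### 2. Proof of Corollary 1

For the lower bound, take $j$ of minimum degree. Equation (1) gives $z_{\{j\}}=\cos2\theta_j\prod_k\cos2\theta_{jk}$. At a product center, Eq. (B1) then yields

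$$
\mathbb E\mathcal C\ge w_1\mathbb Ez_{\{j\}}^2\ge\frac{w_1r^2}{8}e^{-3r^2d_{\min}}.
$$

For the upper bound, take any center and fix $j\in A$. Write $z_A^2$ using two independent spin vectors $\tau,\tau'$, with phases $\phi,\phi'$ at qubit $j$. The angles $\theta_{jk}$ with $k\notin A$ occur only in the factor

$$
\cos(2\theta_j+\phi)\cos(2\theta_j+\phi')=\tfrac12\cos(\phi-\phi')+\tfrac12\cos(4\theta_j+\phi+\phi').
$$

Averaging over $\theta_{jk}$ multiplies the amplitude of the first cosine by $\operatorname{sinc}4r$ if $\tau_k\ne\tau_k'$. Otherwise it does so for the second cosine. All remaining factors have modulus at most one.

If $j$ has $d$ neighbors outside $A$, it follows that

$$
\mathbb Ez_A^2\le\Big(\frac{1+|\operatorname{sinc}4r|}{2}\Big)^d\le(1-r^2/8)^d .
$$

Under the weights $w_A$, each neighbor lies outside $A$ independently with probability $1-p\ge1/2$. Hence

$$
\sum_{A\ni j}w_A\mathbb Ez_A^2\le p\,e^{-r^2d_j/16}.
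$$

Summing over $j$ proves Eq. (6), and Theorem 1 gives the equivalence. ∎

### 3. Proof of Corollary 2

Let $g_A\le m_0$ be the number of generators with odd overlap with $A$. At any center, $\mathbb Ez_A=z_A(\theta^\star)(\operatorname{sinc}2r)^{g_A}$. For $r\le\pi/4$, Jensen's inequality and Eq. (B1) give

$$
\mathbb Ez_A^2\ge e^{-2r^2g_A}z_A(\theta^\star)^2 . \tag{C1}
$$

At a product center, suppressing the branch label,

$$
\mathcal C(\theta^\star)=\prod_j\big[1-p(1-t_j^2)\big]-(1-p)^n\ge e^{-2pV}-e^{-\bar m}.
$$

For an upper bound, again write $z_A^2$ using $\tau$ and $\tau'$. Given these spins, the factors belonging to different $j\in A$ involve disjoint angles and are independent.

Each cosine has the form $\cos(2\theta_j^\star+\delta)$, where $\delta$ is symmetric and $\mathbb E\delta^2\le4r^2(d_j+1)/3$. Symmetry gives $\mathbb E\cos^2(2\theta_j^\star+\delta)\le t_j^2+\mathbb E\delta^2$. By Cauchy–Schwarz,

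$$
\mathbb Ez_A^2\le\prod_{j\in A}\big[t_j^2+4r^2(d_j+1)/3\big].
$$

Sum over $A$, and use $\sum_j(d_j+1)\le2m_0$ and $r^2m_0\le1$. Together with Eq. (C1), this gives

$$
e^{-2}\big(e^{-2pV_\ell}-e^{-\bar m}\big)\le\mathbb E\mathcal C(\theta^{(\ell)})\le e^{2-pV_\ell}. \tag{C2}
$$

The term $e^{-\bar m}$ is superpolynomially small. Also,

$$
\max_\ell\pi_\ell^2\,\mathbb E\mathcal C(\theta^{(\ell)})\le\Gamma\le\max_\ell\pi_\ell\,\mathbb E\mathcal C(\theta^{(\ell)}).
$$

Theorem 1 completes the proof. ∎

### 4. Proof of Corollary 3

Let $z=\sum_\ell\pi_\ell z(\theta^{\star(\ell)})$. By Cauchy–Schwarz,

$$
|\mathcal L(\Theta^\star)-\mathcal L_{\rm unif}|\le3\|z\|_w,\qquad \|z\|_w^2\le L\sum_\ell\pi_\ell^2\,\mathcal C(\theta^{\star(\ell)}).
$$

Some branch therefore has inverse-polynomial weight and inverse-polynomial contrast at the center. If $r^2m_0=O(\log n)$, Eq. (C1) gives $\Gamma\ge1/\mathrm{poly}(n)$, and Theorem 1 applies.

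For a low-body kernel, draw two independent samples from this branch at the center. Let $u_j\in\{\pm1\}$ be the product of their $j$th spins, so that $\langle e_s(u)\rangle=\sum_{|A|=s}z_A^2$. Apply Lemma 2(ii) with $B=\max(1,\bar m)$, and use $w_A=\Theta(n^{-q})$ for $|A|=q$. For each fixed even $q$, this gives

$$
\mathcal C(\theta^\star)=O\Big(\sum_{1\le|A|\le q}w_Az_A^2+n^{-q/2}\Big).
$$

For a large enough fixed $q$, the sum is thus inverse-polynomial. Its subsets satisfy $g_A\le q(d_{\max}+1)$. When $r^2d_{\max}=O(\log n)$, Eq. (C1) again gives $\Gamma\ge1/\mathrm{poly}(n)$, and Theorem 1 applies. ∎
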